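# The sharp velocity weight for the non-cutoff Boltzmann equation near a Maxwellian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Boltzmann equation without angular cutoff is studied on the torus, for hard and soft potentials. For perturbations of a Maxwellian that are small in $H^\alpha_xL^2_v(\langle v\rangle^k)$, $\alpha>3/2$, we prove global existence, uniqueness and convergence to equilibrium whenever $k>\frac32+2s+\max\{\gamma,0\}$. For every other $k$ we prove norm inflation. The corresponding threshold is also found in $L^p_v$, $1<p<2$. As a consequence, when $0\le\gamma+2s<2$, smallness in a Sobolev space with no velocity weight gives a global solution.

**Key words:** polynomial weights, trilinear estimates, velocity averaging, relative entropy, norm inflation.

## 1. Introduction

We determine how much velocity decay is needed for the stability of the Maxwellian $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. The equation is
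$$\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad Q(G,F)=\int_{\mathbb R^3}\int_{\mathbb S^2}B\,(G'_*F'-G_*F)\,d\sigma dv_*,\tag{1.1}$$
with $x\in\mathbb T^3=\mathbb R^3/\mathbb Z^3$ and $B=|v-v_*|^\gamma b(\cos\theta)$. After the usual symmetrization, we assume
$$b(\cos\theta)\sin\theta\approx\theta^{-1-2s}\mathbf 1_{\theta\le\pi/2},\qquad 0<s<1,\qquad\max\{-3,-\tfrac32-2s\}<\gamma\le1.\tag{1.2}$$
This includes all inverse power laws $\gamma=1-4s$. The data satisfy
$$F_0=\mu+f_0\ge0,\qquad\iint f_0\,(1,v,|v|^2)\,dxdv=0,\tag{1.3}$$
and $f=F-\mu$ solves
$$\partial_tf+v\cdot\nabla_xf=Lf+Q(f,f),\qquad Lf=Q(\mu,f)+Q(f,\mu).\tag{1.4}$$

Perturbations with Gaussian tails were treated in [AMUXY1, GS]. For hard spheres, Gualdani–Mischler–Mouhot [GMM] reached the space $L^1_vL^\infty_x(\langle v\rangle^k)$, $k>2$. Without cutoff, Hérau–Tonon–Tristani [HTT] handled $0<\gamma<1$, $s<1/2$, with three derivatives in $x$ and a weight of order $k>\frac{21}2+\gamma+22s$. Alonso–Morimoto–Sun–Yang [AMSY1], whose main theorem we improve, covered $0<\gamma\le1$ and all $s$, with two derivatives and a weight of large order; see also [HJ]. Soft potentials were treated in [CHJ], and the whole space in [CG, CDL]. Spatial regularity was removed, again with large weights, in [AMSY2, SS, CNY]; see [DS] for uniqueness of weak solutions.

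To our knowledge, the optimal weight was not known, and the smallness assumptions in this theory always control the local energy $\sup_x\int|f_0||v|^2dv$. We show that the relevant local moment has order $2s+\gamma^+$, where $\gamma^+=\max\{\gamma,0\}$.

The proof has three parts. The first is a trilinear estimate with no loss of weight, in a form that applies in $L^p_v$. The second treats each shell $|v|\approx V$ on its own time scale $V^{-\gamma}$. There, velocity averaging bounds the Sobolev norm by an $L^1_{x,v}$ norm, which the entropy and the global moments control. The third is an $L^1$ uniqueness argument for hard potentials.

Several ideas are borrowed. The Dirichlet forms and changes of variables come from [ADVW, AMUXY1, AMSY1]. Proposition 3.1 combines a two-collision construction of [AMUXY2] with Marchaud's doubling argument. Testing with $|f|^{p-2}f$ under small non-scalar perturbations is the idea of $p$-ellipticity [CD]. Our averaging argument is of the type in [BD], and envelopes come from [T]. Entropy is used to close perturbative estimates in [G, HJ]. The $L^1$ argument is modelled on the cutoff homogeneous theory [MW], and time-averaged moments for soft potentials appear in [CCL].

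### Function spaces

Fix
$$1<p\le2,\qquad\frac3{p'}+\gamma+2s>0,\qquad\alpha>\frac32.\tag{1.5}$$
The choice $p=2$ is always allowed. Define
$$\|f\|^p_{X^{p,\alpha}_k}=\int\langle v\rangle^{kp}\|f(\cdot,v)\|^p_{H^\alpha(\mathbb T^3)}dv,\qquad k_c=\frac3{p'}+2s+\gamma^+,\qquad m=k-\frac3{p'}.$$
We write $X=X^{p,\alpha}_k$ and $L^1_q=L^1(\langle v\rangle^qdxdv)$. For a function $\Phi(v)$ with values in a Hilbert space, and with $v'$ computed for $v_*=z$, put
$$\mathcal E_z^\gamma(\Phi)=\iint|v-z|^\gamma b\,|\Phi'-\Phi|^2d\sigma dv,\qquad\mathcal D(\Phi)=\mathcal E^0_0(\langle v\rangle^{\gamma/2}\Phi)+\|\langle v\rangle^{\gamma/2}\Phi\|^2_{H^s_v}.$$
We regard $f(t)$ as a function of $v$ with values in $H^\alpha$.

A *solution* is a distributional solution $F=\mu+f\ge0$ that conserves mass, momentum and energy and satisfies
$$f\in C([0,\infty);X^{2,\alpha}_0)\cap L^\infty_{loc}([0,\infty);X),\qquad\mathcal D(f)\in L^1_{loc}([0,\infty)).$$
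If $\gamma>0$, we also require $F\in L^\infty_{loc}((0,\infty);L^1_{m+5})$, a condition on positive times only.

**Theorem 1.1.** Assume (1.2) and (1.5), and let $k>k_c$, $k\ne2+3/p'$. There are $\epsilon_0,\vartheta,C>0$ with the following property. If $f_0\in X_0^{2,\alpha}$ satisfies (1.3) and $\|f_0\|_X\le\epsilon_0$, then (1.1) has a unique solution, and
$$\sup_{t\ge0}\|f(t)\|_X\le C\|f_0\|_X^\vartheta,\qquad\lim_{t\to\infty}\|f(t)\|_X=0.$$
If $\gamma>0$, the convergence is exponential.

**Theorem 1.2.** Assume (1.2) and (1.5), and let $k\le k_c$. For every $\epsilon>0$ there is $f_0\in C_c^\infty(\mathbb T^3\times\mathbb R^3)$ that satisfies the hypotheses of Theorem 1.1 for another triple $(p_1,\alpha_1,k_1)$, and whose solution obeys
$$\|f_0\|_{X_k^{p,\alpha}}\le\epsilon,\qquad\sup_{0\le t\le\epsilon}\|f(t)\|_{X_k^{p,\alpha}}\ge1/\epsilon.$$

Thus smallness in an unweighted norm is not propagated. With enough derivatives, it still gives a global solution.

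**Corollary 1.3.** Let $0\le\gamma+2s<2$ and $\ell>\frac{21}{2(2-2s-\gamma^+)}-\frac32$. If $f_0$ satisfies (1.3) and $\|f_0\|_{H^\ell_xL^2_v}$ is small, then Theorem 1.1 applies for some $(p,\alpha,k)$.

*Proof.* Choose $a$ with $3/(\ell+\frac32)<a<\frac27(2-2s-\gamma^+)$. Set $p'=2/a$ and $k=2(1-a)$, so that $k>k_c$ and $m<2$. Since $L^1(\mathbb T^3)\subset H^{-r}$ for $r>3/2$, interpolation in $x$ and Hölder's inequality in $v$ give, for some $\alpha>3/2$,
$$\|f_0\|_X\lesssim\|f_0\|_{L^1_2}^{1-a}\|f_0\|^a_{H^\ell_xL^2_v}.$$
By (1.3), $\|f_0\|_{L^1_2}\le8$. ∎

**Remark 1.4.** For inverse power laws with $s\le1/2$, one may take $\ell=10$. In Theorem 1.1 with $p=2$, every $k>5/2$ is then above the threshold. Whenever $m<2$, the norm of $X$ does not control the local energy.

**Remark 1.5.** If $k=2+3/p'>k_c$, Theorem 1.1 applies with every slightly smaller weight, but we do not prove the estimates in $X_k^{p,\alpha}$ itself. We claim no rate for $\gamma\le0$. Since $\alpha>3/2$, our results do not contain those on rough data cited above.

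Sections 2 and 3 concern the collision operator, and Sections 4 and 5 give the a priori estimates. Theorem 1.1 is proved in Sections 6–8 and Theorem 1.2 in Section 9. The Appendix compares the Dirichlet forms.

## 2. Some preliminary estimates

Functions of $v$ take values in a real Hilbert space $\mathsf H$ with norm $|\cdot|$, and $\|\cdot\|_r$ is the norm of $L^r(\mathbb R^3;\mathsf H)$. When $Q$ acts on them, $\mathsf H$ has a bounded commutative product with a unit. Collision integrals are limits of their angular truncations, so the azimuth may be averaged first.

We use three standard facts [ADVW].

* We have $|v'-v|=|v-v_*|\sin\frac\theta2$. The azimuthal mean of $v'-v$ is $-\sin^2\frac\theta2\,(v-v_*)$.
* *Regular change of variables.* Fix $v_*,\theta$. Then $v'=v_*+\cos\frac\theta2\,(\tilde v-v_*)$, where $\tilde v$ is obtained by turning $v$ about $v_*$ through the angle $\theta/2$ in a uniformly distributed direction. The law of $(v,\tilde v)$ under $dv$ is symmetric. Hence $dv=\cos^{-3}\frac\theta2\,dv'$, and $v-v'$ has mean zero for given $v'$.
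* *Singular change of variables.* For fixed $v,\theta$, we have $dv_*=\sin^{-3}\frac\theta2\,dv'$.

Put $\Lambda\psi(v,v_*)=\int B(\psi'-\psi)d\sigma$ and $\tilde\Lambda\psi=\Lambda\psi(v,v_*)+\Lambda\psi(v_*,v)$. We have
$$\int b\min\{1,\theta^2r^2\}d\sigma\approx\min\{r^2,r^{2s}\}.\tag{2.1}$$
Taylor's formula then gives
$$|\tilde\Lambda\psi|\lesssim R^{-2s}|v-v_*|^{\gamma+2s}\quad\text{if }|\psi|+R^2|\nabla^2\psi|\le1.\tag{2.2}$$
The regular change of variables gives the cancellation identity
$$\int\Lambda\psi\,dv=c_B\int|v-v_*|^\gamma\psi\,dv,\qquad c_B=\int b\,(\cos^{-3-\gamma}\tfrac\theta2-1)d\sigma.\tag{2.3}$$
Together with the triangle inequality in $L^2$, it also gives
$$\int|v-z|^\gamma|\Phi|^2dv\lesssim\mathcal E^\gamma_z(\Phi)\tag{2.4}$$
whenever the left side is finite. This is so for a.e. $z$ if $\langle v\rangle^{\gamma/2}\Phi\in L^2$.

The letters $U,V,W$ denote dyadic numbers $\ge1$, and $S_V=\{V\le\langle v\rangle<2V\}$. Set
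$$N(g)=\sum_VV^{k_c}\|g\|_{L^p(S_V)},\qquad\mathcal E_g=\int|g(z)|\,\mathcal E_z^\gamma\,dz,\qquad\nu=|v-v_*|^\gamma\Big(1+\frac{|v-v_*|^{2s}}{\langle v\rangle^{2s}}\Big).$$
By Hölder's inequality, $\|\langle v\rangle^{2s+\gamma^+}g\|_1\lesssim N(g)\lesssim\|\langle v\rangle^kg\|_p$ for $k>k_c$. By (1.5), also
$$\int_{S_V}|g_*||v-v_*|^{\gamma+2s}dv_*\lesssim V^{\gamma+2s+3/p'}\|g\|_{L^p(S_V)}\quad\text{for }\langle v\rangle\lesssim V.\tag{2.5}$$

The next lemma is proved in the Appendix.

**Lemma 2.1.**

(a) $\mathcal E_g(\Phi)+\iint|g_*|\nu|\Phi|^2\lesssim N(g)\mathcal D(\Phi)$.

(b) If $G\ge0$ is scalar and $\|G-\mu\|_1$ is small, then $\mathcal D(\Phi)\lesssim\mathcal E_G(\Phi)+\|\langle v\rangle^{\gamma/2}\Phi\|_2^2$.

(c) As $y\to0$, uniformly in $\Phi$,
$$\sum_VV^\gamma\int_{S_V}|\Phi(v+Vy)-\Phi(v)|^2dv\le o(1)\,\mathcal D(\Phi).$$

(d) If $|\chi|+\langle v\rangle|\nabla\chi|\lesssim1$, then $\mathcal D(\chi\Phi)\lesssim\mathcal D(\Phi)$. For $\Phi$ supported in a fixed ball, $\mathcal D(\Phi)\approx\|\Phi\|_{H^s}^2$.

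For convex $\beta$, put $\beta^*(u)=u\cdot\nabla\beta(u)-\beta(u)$ and
$$d_\beta(u,u')=\beta(u)-\beta(u')-\nabla\beta(u')\cdot(u-u')\ge0.$$

**Lemma 2.2.** For scalar $G\ge0$ and $w\ge0$,
$$\langle Q(G,u),w\nabla\beta(u)\rangle=-\iiint BG_*w'd_\beta(u,u')+\iint G_*\big[\beta(u)\Lambda w+c_B|v-v_*|^\gamma w\beta^*(u)\big].$$

*Proof.* Apply (2.3) to the last two terms of
$$u\cdot\big(w'\nabla\beta(u')-w\nabla\beta(u)\big)=-w'd_\beta+(w'-w)\beta(u)+w'\beta^*(u')-w\beta^*(u).\qquad∎$$

We say that $\Phi$ *controls* the pair $(u,\psi)$ if their values at any three velocities satisfy
$$\begin{gathered}|u_1-u_0||\psi_2-\psi_0|\lesssim|\Phi_1-\Phi_0|^2+|\Phi_2-\Phi_0|^2,\\ |u_0||\psi_1-\psi_0|\lesssim|\Phi_0||\Phi_1-\Phi_0|,\qquad|u_0||\psi_0|\lesssim|\Phi_0|^2.\end{gathered}\tag{2.6}$$
We need three examples.

**(E1)** For any $a>0$, the function $\Phi=(au,\psi/a)$ controls $(u,\psi)$.

**(E2)** Let $\lambda\ge0$ and
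$$\beta(u)=\frac{(\lambda^2+|u|^2)^{p/2}-\lambda^p}{p},\qquad J=\nabla\beta,\qquad\Phi(u)=(\lambda^2+|u|^2)^{(p-2)/4}u.$$
Put $r_i=|u_i-u_0|$ and $\phi(r)=(\lambda+|u_0|+r)^{p-2}r$. The standard inequalities for power functions give, uniformly in $\lambda$,
$$|J_i-J_0|\lesssim\phi(r_i),\qquad|\Phi_i-\Phi_0|^2\approx d_\beta(u_0,u_i)\approx r_i\phi(r_i).\tag{2.7}$$
As $\phi$ increases, $r_1\phi(r_2)\le r_1\phi(r_1)+r_2\phi(r_2)$. It follows that $\Phi(u)$ controls $(u,J(u))$.

**(E3)** If $u\ge0$ and $|\psi|\le1$, then $\Phi=\sqrt u\,(1,\psi)$ controls $(u,\psi)$. Indeed, $\sqrt{u_0}|\psi_i-\psi_0|\le2|\Phi_i-\Phi_0|$ and $|u_1-u_0|\le|\Phi_1-\Phi_0|^2+2\sqrt{u_0}|\Phi_1-\Phi_0|$.

## 3. Bounds on $Q$

**Proposition 3.1.** If $\Phi$ controls $(u,\psi)$ and $\mathcal D(\Phi)<\infty$, then
$$|\langle Q(g,u),\psi\rangle|\lesssim\mathcal E_g(\Phi)\lesssim N(g)\mathcal D(\Phi).$$

*Proof.* Fix $v_*$ and translate it to $0$. Let $A$ be multiplication by $g_*$, normalized so that $|g_*|=1$. Write $c=\cos\frac\theta2=e^{-h}$, where $0<h\le h_0=\log\sqrt2$. Then $b\,d\sigma\approx h^{-1-s}dh$. Let $\Pi$ be the symmetric law of $(v,\tilde v)$ under $|v|^\gamma dv$, and define
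$$\begin{gathered}e(h)=\int|\Phi(c\tilde v)-\Phi(v)|^2d\Pi,\qquad d(h)=\int|\Phi(e^{-h}v)-\Phi(v)|^2|v|^\gamma dv,\\ I(h)=\int Au(v)\cdot\big(\psi(e^{-h}v)-\psi(v)\big)|v|^\gamma dv.\end{gathered}$$
Both steps of $v\to c\tilde v\to c^2v$ are collisions of angle $\theta$. Thus $d(2h)\lesssim e(h)$, and
$$\int_0^{2h_0}d(h)h^{-1-s}dh\lesssim\mathcal E^\gamma_0(\Phi).\tag{3.1}$$

By the symmetry of $\Pi$,
$$\begin{aligned}\int Au(v)\cdot(\psi(c\tilde v)-\psi(v))d\Pi={}&-\frac12\int A(u(\tilde v)-u(v))\cdot(\psi(\tilde v)-\psi(v))d\Pi\\&+\int A(u(v)-u(\tilde v))\cdot(\psi(c\tilde v)-\psi(\tilde v))d\Pi+I(h).\end{aligned}$$
By (2.6), the two integrals on the right are $O(e(h)+d(h))$.

In $I(2h)-I(h)$, replace $u(v)$ by $u(e^{-h}v)$ and use (2.6) again. This gives
$$I(2h)=(1+e^{(3+\gamma)h})I(h)+O(d(h)),\qquad\text{so}\qquad|I(h)|\le\tfrac12|I(2h)|+Cd(h).$$
Integrate against $h^{-1-s}$ on $[h_1,h_0]$. Since $2^{s-1}<1$, the term $I(2h)$ is absorbed, except for an integral of $|I|$ over $[h_0,2h_0]$. That integral is $O(\int|\Phi|^2|v|^\gamma)$ by (2.6). Letting $h_1\to0$ and using (2.4) and (3.1), we get $\int_0^{h_0}|I|h^{-1-s}dh\lesssim\mathcal E_0^\gamma(\Phi)$. Now integrate in $v_*$. ∎

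**Remark 3.2.** Let $\mathcal V_l$ be the space with squared norm $\|\langle v\rangle^lf\|_2^2+\mathcal D(\langle v\rangle^lf)$. By (E1),
$$|\langle Q(g,f),h\rangle|\lesssim N(g)\mathcal D(f)^{1/2}\mathcal D(h)^{1/2}.\tag{3.2}$$
By Lemma 2.1, test functions are dense in $\mathcal V_0$, and Lipschitz maps vanishing at $0$ preserve $\mathcal V_0$.

Suppose $f\in L^2_t\mathcal V_0$ solves (1.4) and $N(f)$ is bounded. Then the right side of (1.4) lies in $L^2_t\mathcal V_0'$. After mollifying in $x$ and cutting off in $v$, the usual chain rule applies. It shows that $f$ is continuous in $L^2_v\mathsf H$, and that we may test with $w\nabla\beta$ when $\nabla\beta$ is Lipschitz and $w$ is a bounded weight. Unbounded weights are reached through $w^R=w/(1+w/R)$. The regularization of $\beta$ is indicated in each case.

Here a *weight* is a positive, radial, nondecreasing function with $|\nabla^jw|\lesssim w\langle v\rangle^{-j}$ for $j\le2$. The $w^R$ are weights, uniformly in $R$. A weight is *admissible* if $w/\langle v\rangle^{k_0}$ is nondecreasing for a fixed
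$$k_0>k_c-\gamma^+/p=3/p'+2s+\gamma^+/p'.$$
Write $[f]_w=\|\langle v\rangle^{\gamma/p}wf\|_p$ and $[\psi]'=\|\langle v\rangle^{\gamma/p'}\psi\|_{p'}$. Let $\mathcal F$ be the set of collisions with $\langle v'\rangle>4\langle v\rangle$.

**Proposition 3.3.** (i) Let $w$ be a weight and let $\Phi$ control $(wf,\psi)$. With $P=\iint|g_*|\nu|\Phi|^2$,
$$\langle Q(g,f),w\psi\rangle=\langle Q(g,wf),\psi\rangle+O\big(P+P^{1/2}\mathcal E_g(\Phi)^{1/2}\big)+\iiint_{\mathcal F}B(w'-w)\,g_*f\cdot\psi'.$$
Moreover, $\int\mathbf 1_{\mathcal F}B(w'-w)d\sigma=\Lambda w+O(w\nu)$.

(ii) If $w$ is admissible, then $\iiint_{\mathcal F}Bw'|g_*||f||\psi'|\lesssim\|f\|_1[g]_w[\psi]'$.

(iii) If $w$ is admissible, then $|\langle Q(f,\mu),w\psi\rangle|\lesssim[f]_w[\psi]'$.

*Proof.* (i) Let $\rho=(w'/w-1)\mathbf 1_{\mathcal F^c}$, which is bounded. Use Taylor's formula when $|v'-v|\le\langle v\rangle/2$, and then (2.1). This gives
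$$\int B\rho^2d\sigma+\Big|\int B\rho\,d\sigma\Big|\lesssim\nu,$$
which includes the last assertion. The part of the commutator outside $\mathcal F$ is $\iiint B\rho\,g_*wf\cdot[(\psi'-\psi)+\psi]$. Apply (2.6) and Cauchy–Schwarz.

(ii) On $\mathcal F$ we have $|v-v_*|\approx\langle v_*\rangle\approx\langle v'\rangle/\theta$. Therefore
$$|v-v_*|^\gamma w'\lesssim\theta^{k_0-\gamma/p'}\,w_*\langle v_*\rangle^{\gamma/p}\langle v'\rangle^{\gamma/p'}.$$
For fixed $v,\theta$, apply Hölder's inequality in $v_*$. The singular change of variables costs $\theta^{-3/p'}$. The angular integral converges because $k_0-\gamma/p'-3/p'>2s$.

(iii) With $\varphi=w\psi$, write
$$\mu(\varphi'-\varphi)=\mathbf 1_{\mathcal F}\mu\varphi'+(\mathbf 1_{\mathcal F^c}\mu-\mu')\varphi'+\big((\mu\varphi)'-\mu\varphi\big).$$
The first term is covered by (ii), and the last is computed by (2.3). For fixed $v',v_*,\theta$, the vector $v-v'$ has mean zero. So the mean of $\mathbf 1_{\mathcal F^c}\mu-\mu'$ is $O\big((\mu')^{1/16}\min\{1,\theta^2|v'-v_*|^2\}\big)$. The last two terms thus contribute at most
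$$C\iint|f_*|\big(|v-v_*|^\gamma+|v-v_*|^{\gamma+2s}\big)\mu^{1/16}w|\psi|\lesssim w(0)\|\langle v\rangle^{k_0+\gamma/p}f\|_p[\psi]'.$$
Here we used $w\lesssim w(0)\langle v\rangle^C$, Young's inequality for $|v_*|\le2\langle v\rangle$, and $k_0+\gamma/p>3/p'+\gamma+2s$ elsewhere. Finally, $w(0)\langle v\rangle^{k_0}\le w$. ∎

## 4. Energy estimates

From here through Section 8, $k$ is as in Theorem 1.1, and $\epsilon_*$ is a small constant depending only on the parameters. In this section $f$ solves (1.4) as in Remark 3.2, with $N(f)\le\epsilon_*$. The space $\mathsf H$ is $H^\alpha$, or $H^\alpha\times H^\alpha$ with the product of Section 7. No positivity is used.

**Proposition 4.1.** Let $w$ be admissible, with $\|wf\|_p$ and $[f]_w$ bounded in time. With $\Phi(u)=|u|^{p/2-1}u$, we have, in integrated form,
$$\frac d{dt}\|wf\|_p^p+c\,\mathcal D(\Phi(wf))\le C[f]_w^p.\tag{4.1}$$
Also,
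$$\frac d{dt}\|f\|_2^2+c\,\mathcal D(f)\le CN(f)^2.\tag{4.2}$$

*Proof.* Test with $w^RJ(u)$, where $u=w^Rf$ and $J$ is as in (E2). The transport term vanishes, since at each $v$ the vector $J(u)$ is a scalar multiple of $u$. Lemma 2.2, (2.7) and Lemma 2.1(b) give
$$\langle Q(\mu,u),J(u)\rangle\le-c\,\mathcal D(\Phi)+C[f]_w^p.$$
By Proposition 3.1, $|\langle Q(f,u),J(u)\rangle|\lesssim\epsilon_*\mathcal D(\Phi)$.

In Proposition 3.3(i), we have $P\lesssim[f]_w^p$ for $g=\mu$, and $P\lesssim\epsilon_*\mathcal D(\Phi)$ for $g=f$. Since $w^R\le w$ and $[J(u)]'\le[f]_w^{p-1}$, parts (ii) and (iii) bound the integrals over $\mathcal F$ and the term $Q(f,\mu)$ by $C[f]_w^p$. For $g=\mu$ one first uses $\mu_*\lesssim\mu_*^{1/2}\langle v\rangle^{-10}$ on $\mathcal F$. Letting $\lambda\to0$ and $R\to\infty$ proves (4.1).

For (4.2), test with $f$ and use (3.2). Mollifying at scale $rV$ on $S_V$, with $r$ small, Lemma 2.1(c) gives $\|\langle v\rangle^{\gamma/2}f\|_2^2\le\eta\mathcal D(f)+C_\eta\|f\|_1^2$ for each $\eta>0$. This absorbs the lower-order term. ∎

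Fix $\eta_0\in(0,1)$ with $2\eta_0<\min\{k-k_c,|m-2|\}$. An *envelope* is a positive sequence with $e_W\le e_V\max\{V/W,W/V\}^{\eta_0}$. Put
$$a_V(t)=V^k\|f(t)\|_{L^p(S_V;\mathsf H)},\qquad y_V(t)=V^m\|f(t)\|_{L^1(\mathbb T^3\times S_V)}.$$

**Proposition 4.2.** For each $\eta>0$ there are $\tau\in(0,1)$ and $C_\eta$ such that the following holds for all $V,t$ and all envelopes $e,e^0,\tilde e$. Suppose $a_W\le e_W$ on $I=[(t-\tau V^{-\gamma})^+,t]$ for all $W$.

(i) If $tV^\gamma<\tau$ and $a_W(0)\le e^0_W$ for all $W$, then $a_V(t)\le\eta e_V+Ce^0_V$.

(ii) If $tV^\gamma\ge\tau$ and $y_W\le\tilde e_W$ on $I$ for all $W$, then $a_V(t)\le\eta e_V+C_\eta\tilde e_V$.

*Proof.* **Step 1. Localized weights.** The weights
$$w_V=\langle v\rangle^k(\langle v\rangle/V)^4(1+\langle v\rangle/V)^{-4-\gamma^+/p-2\eta_0}$$
are admissible, uniformly in $V$. Summing over shells gives
$$a_V^p\lesssim\|w_Vf\|_p^p\lesssim\sum_W\min\{V/W,W/V\}^{2\eta_0p}a_W^p\lesssim e_V^p,\qquad[f]^p_{w_V}\lesssim V^\gamma e_V^p.\tag{4.3}$$
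Hence (4.1) yields, for $t'\in I$ and every $W$,
$$a_V(t)^p\lesssim\|w_Vf(t')\|_p^p+\tau e_V^p,\qquad\int_I\mathcal D(\Phi(w_Wf))\,dt\lesssim(1+|I|W^\gamma)e_W^p.\tag{4.4}$$
Taking $t'=0$ and $\tau$ small proves (i).

For (ii), average over $t'$ in the second half $I'$ of $I$. In (4.3), the shells with $W/V\notin[1/A,A]$ contribute $O(A^{-\eta_0p}e_V^p)$. So it suffices to prove the following claim. If $|I|W^\gamma$ lies in a fixed compact subset of $(0,\infty)$, then for every $\eta'>0$,
$$\frac1{|I'|}\int_{I'}a_W^p\,dt\le\eta'e_W^p+C_{\eta'}\tilde e_W^p.\tag{4.5}$$

**Step 2. Rescaling.** Let $\chi\in C_c^\infty$ equal $1$ near $W^{-1}S_W$, and vanish near $0$ if $W\ge2$. Put $u(t,v)=W^{3+m}\chi(v)f(W^{-\gamma}t,Wv)$, and keep the names $I,I'$ for the rescaled intervals. Then $\|u\|_p\lesssim e_W$ and
$$\partial_tu+W^{1-\gamma}v\cdot\nabla_xu=\mathcal R.$$
With $G=2\mu+f$, we have $\int Q(F,F)\psi=\frac12\iint fG_*\tilde\Lambda\psi$. For $\psi=(\chi\varphi)(\cdot/W)$, the integrand vanishes unless $\max\{\langle v\rangle,\langle v_*\rangle\}\gtrsim W$. Decompose according to the shell $U$ of the larger velocity. By (2.2) and (2.5),
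$$\Big|\int\mathcal R\varphi\,dv\Big|\lesssim\|\varphi\|_{C^2}\sum_{U\gtrsim W}\Big(\frac WU\Big)^{m-\gamma-2s}\big(a_U+U^{-1}\|f\|_1\big)\lesssim e_W\|\varphi\|_{C^2}.\tag{4.6}$$
We used $\|f\|_1\lesssim e_1$ and $m-\gamma-2s>\eta_0$.

By (2.7) and Hölder's inequality,
$$\int|u_1-u_0|^p\lesssim\Big(\int|\Phi(u_1)-\Phi(u_0)|^2\Big)^{p/2}\Big(\int|u_0|^p+|u_1|^p\Big)^{1-p/2}.$$
So (4.4) and Lemma 2.1(c) show that mollifying $u$ in $v$ at a small scale changes it by $o(1)e_W$ in $L^p(I\times W^{-1}S_W;\mathsf H)$. The Fourier transform in $v$ satisfies $|\hat u|\lesssim e_W$, so large frequencies of the mollified function are negligible. It remains to bound $\int_{I'}|\hat u(t,\xi)|^2dt$ for $|\xi|\le M$, with $M$ fixed.

**Step 3. Averaging.** Let $u_n$ be the spatial Fourier modes and $\omega_n=2\pi W^{1-\gamma}n$. Since $\gamma\le1$, we have $|\omega_n|\ge|n|$. Duhamel's formula reads
$$\hat u_n(t,\xi)=\hat u_n(t-r,\xi+r\omega_n)+\int_0^r\hat{\mathcal R}_n(t-r',\xi+r'\omega_n)\,dr'.$$
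Let $|n|>n_0$, where $D/n_0\le|I|/2$, and average over $0<r<D/|\omega_n|$.

The function $u_n$ has fixed compact support. By the one-dimensional Hausdorff–Young inequality, the $L^{p'}$ norm of $\hat u_n$ on any line is $O(\|u_n\|_p)$. Therefore
$$\int_{I'}|\hat u_n(t,\xi)|^2dt\lesssim D^{-2/p'}\int_I\|u_n\|_p^2dt+\frac{D^2}{n_0^2}\int_I\sup_{|\xi'|\le M+D}|\hat{\mathcal R}_n(t,\xi')|^2dt.$$
Multiply by $\langle n\rangle^{2\alpha}$ and sum. For the first term use Minkowski's inequality, as $p\le2$. For the second, bound the supremum by a local $H^2_\xi$ norm and use (4.6). For $|n|\le n_0$, use $|\hat u_n|\le\|u\|_{L^1_{x,v}}\lesssim\tilde e_W$. We obtain
$$\int_{I'}|\hat u(t,\xi)|^2dt\lesssim\big(D^{-2/p'}+C_{M,D}\,n_0^{-2}\big)e_W^2+C_{n_0}\tilde e_W^2.$$
Choosing $D$ and then $n_0$ large proves (4.5). ∎

## 5. Entropy and moment estimates

In this section $F$ is a solution on some time interval, with bounded mass and energy and with $N(f)\le\epsilon_*$. Put $\mathcal H(F)=\iint(F\log(F/\mu)-F+\mu)$. Distinguishing whether $|\log F|\le\langle v\rangle^\eta$, we have for each $\eta>0$
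$$F|\log F|\lesssim\langle v\rangle^\eta F+(1+F^p)e^{-c\langle v\rangle^\eta}.\tag{5.1}$$

**Lemma 5.1.** The function $\mathcal H(F(t))$ is nonincreasing, $\|f\|_{L^1_0}^2\lesssim\mathcal H(F)$, and
$$\int dt\int dx\iiint B\big(\sqrt{F'F'_*}-\sqrt{FF_*}\big)^2\le\mathcal H(F_0).\tag{5.2}$$
If (1.3) holds and $\|f_0\|_X\le1$, then $\mathcal H(F_0)\lesssim\|f_0\|_X^{1/2}$.

*Proof.* Use Lemma 2.2 at each $x$, with $w=1$ and $\beta=(F+\lambda)\log(F+\lambda)-\lambda\log\lambda$. As $\lambda\to0$, both $d_\beta$ and $\beta^*$ increase to their values for $F\log F$. The term containing $\beta^*$ is finite because $F\in L^2_v\mathsf H$ and $N(F)<\infty$.

Since $d_\beta\ge0$, we may discard the angles $\theta<\theta_0$; the corresponding part of $c_B$ tends to zero with $\theta_0$. For the truncated kernel, the classical symmetrization gives the H-theorem. This proves monotonicity and (5.2). The $L^1$ bound is the Csiszár–Kullback inequality.

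Under (1.3), $\|f_0\|_{L^1_2}=2\|f_0^-\|_{L^1_2}\lesssim\|f_0\|_X^{1/2}$, because $f_0^-\le\sqrt{\mu|f_0|}$. The integrand of $\mathcal H(F_0)$ is $O(\langle v\rangle^2|f_0|+|f_0|^p)$. ∎

Fix a convex $\phi\in C^2([0,\infty))$ that vanishes exactly on $[0,1]$ and is affine on $[2,\infty)$. Let $\psi_R=R^2\phi(|v|^2/R^2)$ and $E_R=\iint F\psi_R$.

**Lemma 5.2.** For $R\ge2$ and $A\ge4$,
$$\frac d{dt}E_R\le CR^{2-4s}\iint_{|v|\ge R/2}F|v|^{\gamma+2s}-c_AR^\gamma\iint_{|v|\le AR}F\psi_R.$$

*Proof.* Up to collision invariants, $\psi_R$ has compact support, so it is a valid test function. By symmetry take $|v_*|\le|v|$. Then $\tilde\Lambda\psi_R=0$ unless $|v|\ge R/2$. We have
$$|v'|^2=|v|^2\cos^2\tfrac\theta2+|v_*|^2\sin^2\tfrac\theta2+\zeta,\qquad|v'_*|^2=|v|^2\sin^2\tfrac\theta2+|v_*|^2\cos^2\tfrac\theta2-\zeta,$$
where $\zeta$ has mean zero and $|\zeta|\le\theta|v-v_*||v_*|$.

Removing $\zeta$ changes the mean of $\psi_R(v')+\psi_R(v'_*)$ by $O(R^2\min\{1,\theta^2|v-v_*|^2|v_*|^2R^{-4}\})$. By (2.1), this contributes $O(R^{2-4s}|v_*|^{2s}|v-v_*|^{\gamma+2s})$ to $\tilde\Lambda\psi_R$. Integrating against $F_*$ with (2.5) gives the first term.

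The remaining expression is nonpositive by convexity. If $|v_*|\le1$, $|v|\le AR$ and $\theta\le1/A$, it is at most $-\sin^2\frac\theta2\,\psi_R(v)$. Since $\int_{|v_*|\le1}F_*\gtrsim1$, this gives the second term. ∎

For $w=\langle v\rangle^r$ with $r\ge2$, Taylor's formula gives
$$|\Lambda w|+\int B(\sqrt{w'}-\sqrt w)^2d\sigma\lesssim|v-v_*|^\gamma(w+w_*).\tag{5.3}$$
The same bound holds with $w^R$ on the left. We also have the Povzner inequality
$$\tilde\Lambda w\le|v-v_*|^\gamma\big(C\min\{w,w_*\}-c_r\max\{w,w_*\}\big),\tag{5.4}$$
with $c_2=0$ and $c_r>0$ for $r>2$. Indeed, $\tilde\Lambda w=0$ if $r=2$. For $r>2$, it follows from (5.3) when $\langle v\rangle\approx\langle v_*\rangle$. As $\langle v_*\rangle/\langle v\rangle\to0$, the ratio $\tilde\Lambda w/(|v-v_*|^\gamma w)$ tends to $\int b(\cos^r\frac\theta2+\sin^r\frac\theta2-1)d\sigma<0$.

Let $\gamma>0$, $r>q\ge2$ and $M_r=\|F\|_{L^1_r}$. Suppose that $M_q$ is bounded and that $M_{r+\gamma}$ is locally bounded for $t>0$. Since $\int F_*|v-v_*|^\gamma dv_*\approx\langle v\rangle^\gamma$, (5.4) gives $M_r'\le CM_r-cM_{r+\gamma}$. By Hölder's inequality and comparison of ODEs,
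$$M_r(t)\lesssim1+t^{-(r-q)/\gamma}.\tag{5.5}$$

## 6. Existence and non-negativity

We quote two linear results from [AMSY1, §4.2]. Let $0<\gamma\le1$ and $l>\frac92+\frac\gamma2+2s$.

**(L1)** $\langle Lf,\langle v\rangle^{2l}f\rangle\le-c\|\langle v\rangle^{l+\gamma/2}f\|_2^2+C\|\langle v\rangle^lf\|_2^2$.

**(L2)** The semigroup of $L-v\cdot\nabla_x$ decays exponentially on the subspace of $X_l^{2,0}$ with zero mass, momentum and energy.

Both extend to $X_l^{2,\alpha}$ by commuting with $\langle D_x\rangle^\alpha$. We use (L2) only in Section 8.

**Step 1. Data with a large weight.** Fix a large $l$ and put $Z=X^{2,\alpha}_l$. The exponent in $N$ enters Sections 3 and 4 through Lemma 2.1(a) and the bound $\|f\|_1\lesssim N(f)$. So Proposition 3.3 and the proof of (4.1) may be used with exponent $2$ and the same $N$. They give
$$|\langle Q(g,f),h\rangle_Z|\lesssim\big(N(g)\|f\|_{\mathcal V_l}+N(f)\|\langle v\rangle^{\gamma/2}g\|_Z\big)\|h\|_{\mathcal V_l}\tag{6.1}$$
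and $\langle Lf,f\rangle_Z\le-c\mathcal D(\langle v\rangle^lf)+C\|\langle v\rangle^{\gamma/2}f\|_Z^2$. If $\gamma>0$, take a convex combination with (L1). In all cases,
$$\langle Lf,f\rangle_Z\le-c\|f\|^2_{\mathcal V_l}+C\|f\|_Z^2.\tag{6.2}$$

By Lions' theorem, the linear equation with data in $Z$ and source in $L^2_t\mathcal V_l'$ is well posed in $C_tZ\cap L^2_t\mathcal V_l$. By (6.1), the Duhamel term of $Q$ is a bounded bilinear map for the norm
$$\sup_{[0,T]}N(f)+\|f\|_{L^2(0,T;\mathcal V_l)},$$
uniformly for $T\le1$. If $f_0\in Z$ and $N(f_0)\le\epsilon_*$, the linear solution has norm at most $2\epsilon_*$ for small $T$. A contraction gives a local solution, and it conserves the collision invariants.

While $N(f)\le\epsilon_*$, we have $\frac d{dt}\|f\|_Z^2+c\|f\|_{\mathcal V_l}^2\le C\|f\|_Z^2$. Thus $Q(f,f)\in L^2_t\mathcal V_l'$ up to any finite endpoint, and the solution continues past it.

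**Step 2. Non-negativity.** Let $F_0\ge0$ and $h=\min\{F,0\}$. Then
$$Q(F,F)=Q(F^+,F^+)+Lh+Q(F^+-\mu,h)+Q(h,f).$$
Test with $\langle v\rangle^{2l}h$ in $L^2_{x,v}$. The first term contributes a nonpositive amount, and $|F^+-\mu|+|h|=|f|$. Apply the scalar forms of (6.1) and (6.2) at each $x$. This gives
$$\frac d{dt}\|h\|^2_{X_l^{2,0}}\lesssim(1+\|f\|_{\mathcal V_l}^2)\|h\|^2_{X_l^{2,0}},$$
so $h=0$.

**Step 3. Uniform bounds.** Let $f_0\neq0$ be as in Theorem 1.1. Define from it the envelope
$$e_V^0=\sum_W\min\{V/W,W/V\}^{\eta_0}a_W(0),\qquad\|e^0\|_{\ell^p}\lesssim\|f_0\|_X.$$
Consider the solution with data $f_0\mathbf 1_{|v|\le j}$, on a compact interval where $N(f)\le\epsilon_*$. Its mass and energy are bounded uniformly in $j$, and its relative entropy is at most $\mathcal H(F_0)$. The suprema below are finite because $l$ is large.

We claim that
$$y_V\lesssim\hat e_V:=e_V^0+V^{-\eta_0}.\tag{6.3}$$
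For $m<2$, this follows from the energy bound.

For $m>2$, put $b_R=R^{2-m}\hat e_R$ and $K=\sup_{t,R}E_R/b_R$, over dyadic $R\ge2$. We have $E_R(0)\lesssim b_R$, and $\iint_{|v|\ge W}F\lesssim KW^{-m}\hat e_W$ for $W\ge4$. For $R\ge8$, Lemma 5.2 therefore gives
$$E_R'\le c_AR^\gamma\big[-E_R+(CA^{-\eta_0}+C_AR^{-2s})Kb_R\big].$$
Choose $A$ and then $R_0$ so that the coefficient of $Kb_R$ is at most $1/2$ for $R\ge R_0$. For $R<R_0$ use the energy bound. Then $K\le C+K/2$, which proves (6.3).

Lemma 5.1 also gives $y_V\lesssim V^m\|f_0\|_X^{1/4}$. Combining the two bounds, for some $\vartheta\in(0,1)$,
$$y_V\lesssim\tilde e_V:=e^0_V+\|f_0\|_X^\vartheta V^{-\eta_0/2}.$$
Apply Proposition 4.2 with $\eta=1/2$ and $e=K'\tilde e$, where $K'=\sup_{t,V}a_V/\tilde e_V$. It gives $K'\le K'/2+C$, so
$$a_V(t)\lesssim\tilde e_V,\qquad\|f(t)\|_X\lesssim\|f_0\|_X^\vartheta.\tag{6.4}$$
For small $\epsilon_0$, this implies $N(f)\le\epsilon_*/2$. By continuity the solution is global and satisfies (6.4).

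**Step 4. The limit $j\to\infty$.** Translations in $v$ are controlled as in Step 2 of Proposition 4.2. By (4.6), smooth velocity averages are bounded in $H^\alpha$ and Lipschitz in time in $H^{\alpha-1}$. Hence a subsequence converges in $L^p_{loc}(dt\,dv;C(\mathbb T^3))$. By (2.2), (2.5) and (6.4), the limit solves (1.1). It satisfies (6.4), and (4.2) with Remark 3.2 gives the required regularity.

Mass and momentum are conserved because the energy is bounded. If $\gamma>0$, (5.5) gives the required moments and the tightness of the energy for $t>0$. If $\gamma\le0$, test with $\psi=|v|^2\chi(v/R)$, where $\chi$ is a cutoff equal to $1$ near $0$. Then $|\tilde\Lambda\psi|\lesssim|v-v_*|^{\gamma+2}$, which is integrable against $FF_*$. Dominated convergence gives conservation of energy.

## 7. Uniqueness

Let $F_2$ be the solution just constructed, and let $F_1$ be another solution with the same data. Put $h=F_1-F_2$. Since $f_2$ stays small, it suffices to show that $h=0$ on a short interval $[0,T]$. The function $N(f_1(t))$ is continuous, so we may assume $N(f_1)\le\epsilon_*$ there.

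For $0<\delta\le1$, equip $H^\alpha\times H^\alpha$ with the product
$$(a_1,a_2)(b_1,b_2)=(a_1b_1,\ a_1b_2+a_2b_1+\delta a_2b_2).$$
Then $\mathbf f=(f_2,h/\delta)$ solves (1.4) with data $(f_0,0)$. Section 4 applies to it, uniformly in $\delta$.

If $\gamma\le0$, take $w=\langle v\rangle^k$ in (4.1). With a continuity argument, this gives $\|\mathbf f(t)\|_X\lesssim\|f_0\|_X$ for $t\le1$. Letting $\delta\to0$ shows $h=0$.

Now let $\gamma>0$. If $m<2$, take $q=2$. If $m>2$, decrease $k$ slightly and choose $q>2$ between the new and the old value of $m$. In both cases we may assume $\eta_0\le q-m$, and
$$F_i\in C([0,T];L^1_q)\cap L^\infty_{loc}((0,T];L^1_{q+3}).$$
For $q=2$, the continuity follows from conservation of energy and Scheffé's lemma. Put
$$w=\langle v\rangle^q,\qquad\kappa=\frac{\eta_0}{2\gamma},\qquad Y=\sup_{[0,T]}\|h\|_{L^1_q},$$
and suppose $Y>0$.

**Step 1. The strong norm of $h$.** Fix $t_1\le T$ and take $\delta=t_1^\kappa Y$. On an initial part of $[0,t_1]$ where $N(\mathbf f)\le\epsilon_*$, apply Proposition 4.2 to $\mathbf f$. Use $\eta=1/2$, the constant envelope $K=\sup a_V$, and $\tilde e_V=Ct_1^{-\kappa}V^{-\eta_0}$.

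In case (ii), $V^{-\eta_0}\lesssim t_1^{2\kappa}$. Hence $N(\mathbf f)\lesssim K\lesssim\|f_0\|_X+t_1^\kappa$. For small $T$, the continuity argument closes on $[0,t_1]$. Since $t_1$ is arbitrary,
$$N(h(t))\lesssim t^\kappa Y.\tag{7.1}$$

**Step 2. Weighted entropy.** Taking $\mathcal D$ at each fixed $x$, define
$$\mathcal I(t)=\int\mathcal D(\sqrt{wF_1})\,dx+\|F_1+F_2\|_{L^1_{q+\gamma}}.$$
Use Lemma 2.2 with $G=F_1$ and $\beta=F_1\log F_1$, regularized as in Lemma 5.1. In the limit, $d_\beta\ge(\sqrt{F_1'}-\sqrt{F_1})^2$. By (5.3) and Lemma 2.1(b), the dissipation controls $\mathcal I$ up to $C\|F_1+F_2\|_{L^1_{q+\gamma}}$.

Let $0<\eta<\min\{1,2s\}$. By (5.1) and (5.3), the endpoint terms are $O(1+M_{q+\eta})$ and the other terms are $O(1+M_{q+\gamma+\eta})$. Here we use that $\sup_x\int F_1\langle v\rangle^{\gamma+\eta}dv$ is bounded. For small $\eta$, (5.5) gives
$$\int_{t/2}^t\mathcal I\lesssim t^{-\eta/\gamma}\le t^{-\kappa/2}.\tag{7.2}$$

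**Step 3. The $L^1$ estimate.** Now let $\delta(t)=At^\kappa Y$, with $A$ large and then $T$ so small that $\delta\le1$. The $\mathbb R^2$-valued function $u=(h,\delta F_2)$ solves
$$(\partial_t+v\cdot\nabla_x)u=Q(F_2,u)+\big(Q(h,F_1),\ \dot\delta F_2\big).$$
Use Lemma 2.2 with $\beta=\sqrt{\lambda^2+|u|^2}-\lambda$ and $\psi=\nabla\beta(u)=(\psi^1,\psi^2)$. Then $0\le\beta^*\le\min\{\lambda,|u|\}$, and
$$d_\beta\ge\tfrac12|u||\psi'-\psi|^2\ge\tfrac14\delta F_1|\psi'-\psi|^2.$$
Thus the dissipation is at least $\delta\Delta/4$, where
$$\Delta=\int dx\iiint BF_{2*}w'F_1|\psi'-\psi|^2.$$
Here and in the next paragraph, $w$ stands for $w^R$.

Put $\Phi=\sqrt{wF_1}\,(1,\psi)$. Lemma 2.1(a), (b), the inequality $w\le2w'+2(\sqrt{w'}-\sqrt w)^2$ and (5.3) give $\int\mathcal D(\Phi)dx\lesssim\mathcal I+\Delta$. By (E3) and Propositions 3.1 and 3.3(i), and since $w'\ge w$ on $\mathcal F$,
$$\int\langle Q(h,F_1),w\psi^1\rangle dx\le CN(h)(\mathcal I+\Delta)+\int dx\iint|h_*|F_1\Lambda w.$$
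By (7.1), the term with $\Delta$ is absorbed when $A$ is large.

Let $\lambda\to0$ and $R\to\infty$, using (5.3). We obtain
$$\frac d{dt}\iint w|u|\le C(\dot\delta+\delta\mathcal I)+\int dx\iint\big(F_{2*}|u|+|h_*|F_1\big)\Lambda w.$$
Replacing $|u|$ by $|h|$ and $F_1$ by $F_2$ in the last integral costs $O(\delta\mathcal I)$, by (5.3) and (7.1). By (5.4), what remains satisfies
$$\int dx\iint|h|F_{2*}\tilde\Lambda w\le C\int dx\iint|h|F_{2*}|v-v_*|^\gamma w_*\lesssim\delta\mathcal I.$$
Finally, $\iint w|u|\to0$ as $t\to0$. Summing (7.2) over dyadic times gives $Y\le CAT^{\kappa/2}Y$. This is impossible for small $T$, so $h=0$.

## 8. Large time behaviour

**Step 1. Energy does not escape.** We claim that
$$\limsup_{T\to\infty}\frac1T\int_0^T\iint_{|v|\ge2R_0}F|v|^2\lesssim R_0^{-2s}.\tag{8.1}$$
For $\gamma>0$, this follows from (5.5). For $\gamma\le0$, Lemma 5.2 gives
$$E_R(t)+cR^\gamma\int_0^t\iint_{2R\le|v|\le4R}F|v|^2\le E_R(0)+CR^{\gamma-2s}t.$$
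Take a dyadic $R_T\approx T^{1/(s-\gamma)}$. Then $\sup_{t\le T}E_{R_T}(t)\le E_{R_T}(0)+CR_T^{-s}\to0$. The shells with $R_0\le R\le R_T$ contribute at most
$$C\sum_R\big(R^{-\gamma}/T+R^{-2s}\big)\lesssim R_T^{-s}\log R_T+R_0^{-2s}$$
to the time average. This proves (8.1).

**Step 2. Convergence.** Fix a large $R_0$. Choose $t_j\to\infty$ so that the tail energy in (8.1), integrated over $[t_j,t_j+1]$, is $O(R_0^{-2s})$. As in Step 4 of Section 6, a subsequence of $F(t_j+\cdot)$ converges to a distributional solution on $(0,1)$.

By (5.2), the limit is a local Maxwellian. It therefore solves the free transport equation, and on the torus such a solution is a global Maxwellian [D]. It has mass $1$, momentum $0$ and energy $3-O(R_0^{-2s})$.

By conservation, $\mathcal H(F)=\iint F\log F-\int\mu\log\mu$. The right side passes to the limit by (5.1). So the monotone function $\mathcal H(F(t))$ has a limit of size $O(R_0^{-2s})$ for every $R_0$, and this limit is zero.

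Thus $y_V(t)\to0$ for each $V$. Since $y_V\lesssim\tilde e_V\in\ell^p$, also $\sup_Vy_V(t)\to0$. Proposition 4.2(ii), with arbitrary $\eta$, gives $a_V(t)\to0$. By (6.4) and dominated convergence, $\|f(t)\|_X\to0$.

**Step 3. The rate for $\gamma>0$.** By (4.2) and Step 2, $\mathcal D(f(t_j))\to0$ along some $t_j\to\infty$. Fix $l_0=k+10$. For small $a>0$, define $r$ by $\frac12=\frac{1-a}r+a$, and put $\alpha_1=(1-a)\alpha-2a>3/2$. Interpolation and Sobolev's inequality in $v$ give
$$\|f\|_{X_{l_0}^{2,\alpha_1}}\lesssim\|f\|_{L^r_vH^\alpha_x}^{1-a}\|f\|^a_{L^1_{l_0/a}}\lesssim\mathcal D(f)^{(1-a)/2}\|f\|^a_{L^1_{l_0/a}}.$$
Take $l>l_0/a+3$ in Section 6. Then the last factor is bounded for $t\ge1$ by (5.5). Hence $f(t_j)\to0$ in $X^{2,\alpha_1}_{l_0}$.

By (L2) and Step 1 of Section 6, there is $T$ such that small solutions in that space satisfy $\|f(t+T)\|\le\frac14\|f(t)\|+C\|f(t)\|^2$. They therefore decay exponentially. By uniqueness with exponent $\alpha_1$, our solution coincides with one of them after some $t_j$. Thus $y_V\lesssim e^{-\lambda t}V^{-1}$ for large $t$ and some $\lambda>0$.

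For $K(t)=\sup_Va_V(t)/\tilde e_V$, Proposition 4.2(ii) now gives
$$K(t)\le\tfrac12\sup_{[t-1,t]}K+Ce^{-\lambda t}.$$
So $K$ decays exponentially, and Theorem 1.1 is proved. ∎

## 9. Norm inflation

We now prove Theorem 1.2. Fast particles modulate in $x$ the rate at which an oscillation in $v$ is damped. When $k\le k_c$, the norm of $X$ does not control this modulation.

Choose $p_1<p$, $\alpha_1<\alpha$ and $k_1$ to which Theorem 1.1 applies, and let $X_1$ be the corresponding space. Along a sequence $\lambda\to\infty$, the functions $2\pi\lambda^{-1-2s}b(\cos\frac\theta\lambda)\sin\frac\theta\lambda$ converge locally weakly-$*$ on $(0,\infty)$ to some $b_\infty\approx\theta^{-1-2s}$. With $\mathsf J_0$ the Bessel function and $\mathbf e=(1,0,0)$, set
$$\mathsf a(z)=|z|^\gamma\int_0^\infty b_\infty(\theta)\big(1-\mathsf J_0(\tfrac12\theta|z\wedge\mathbf e|)\big)d\theta\approx|z|^\gamma|z\wedge\mathbf e|^{2s}.$$

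**Step 1. The data.** Let $M$ be large. Since $k\le k_c$, the function $\langle v\rangle^{2s+\gamma^+-k}$ is not in $L^{p'}$ on $\{|v\wedge\mathbf e|\ge|v|/2\ge1\}$. So there is $0\le g\in C_c^\infty$, supported in this set, with
$$\|\langle v\rangle^kg\|_p\le\epsilon,\qquad\int g|v|^{2s+\gamma^+}dv\ge M.$$
Take $v_0=0$ if $\gamma\ge0$. If $\gamma<0$, take $v_0=R\mathbf e$ with $R$ much larger than the radius of the support of $g$. In both cases,
$$(\mathsf a*g)(v_0)\gtrsim M(\mathsf a*\mu)(v_0).\tag{9.1}$$

Let $0\le\varphi\in C_c^\infty(B(v_0,r))$ satisfy $\|\langle v\rangle^k\varphi\|_p=\epsilon$. Define
$$f_0^\lambda=n^{-\alpha}(1+\cos2\pi nx_1)g(v)+(1+\cos\lambda v_1)\varphi(v)+\zeta^\lambda(v).$$
Here $\zeta^\lambda$ belongs to a fixed five-dimensional subspace of $C_c^\infty(B_1)$ and enforces the moment conditions in (1.3). It converges to some $\zeta$ as $\lambda\to\infty$.

As $r\to0$ and $n\to\infty$, all three terms tend to zero in $X_1$, uniformly in $\lambda$. Fix $r$ small and $n$ large. Then $\mu+f_0^\lambda\ge0$, $\|f_0^\lambda\|_X\lesssim\epsilon$, and Theorem 1.1 gives solutions $F^\lambda$. By (4.2), they are bounded in $L^\infty(0,1;X_1\cap X_0^{2,\alpha_1})$. The data $F_0^\lambda$ converge weakly to
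$$\bar F=\mu+n^{-\alpha}(1+\cos2\pi nx_1)g+\varphi+\zeta.$$

**Step 2. The limit $\lambda\to\infty$.** Put $G^\lambda(\tau)=e^{-i\lambda v_1}F^\lambda(\lambda^{-2s}\tau)$, and let $G$ be a weak limit. For $\chi\in C_c^\infty(\mathbb T^3\times\mathbb R^3)$,
$$\frac d{d\tau}\iint G^\lambda\chi=O(\lambda^{-2s})+\int dx\iint F^\lambda_*G^\lambda K_\lambda,\qquad K_\lambda=\lambda^{-2s}\int B\big(e^{-i\lambda(v_1'-v_1)}\chi'-\chi\big)d\sigma.$$
With $z=v-v_*$, the azimuthal mean of the bracket is $O(\min\{1,\theta^2(\lambda|z|+\lambda^2|z|^2)\})$. Hence $|K_\lambda|\lesssim|z|^\gamma(1+|z|^{2s})$. Rescaling $\theta$ by $\lambda$ shows that $K_\lambda\to-\mathsf a(z)\chi$ pointwise.

The region of small $|z|$ contributes uniformly little, by the $L^2$ bound and $\gamma>-3$. Away from it, large velocities contribute uniformly little, by the $X_1$ bound. On the remaining compact set, the kernels converge in $L^2$.

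Smooth velocity averages of $F^\lambda$ are equicontinuous in $(t,x)$. So $F^\lambda(\lambda^{-2s}\tau,x)\to\bar F(x)$ weakly in $L^2_v$, uniformly in $x$ and for bounded $\tau$. We may therefore pass to the limit:
$$\partial_\tau G=-(\mathsf a*\bar F)G,\qquad G(0)=\tfrac12\varphi,\qquad\text{so}\qquad G=\tfrac12\varphi\,e^{-\tau\,\mathsf a*\bar F}.$$

**Step 3. The lower bound.** We have $\mathsf a*\bar F=A_0(v)+n^{-\alpha}(\mathsf a*g)\cos2\pi nx_1$. For small $r$ and large $n$, Hölder's inequality with exponent $p_1$ gives $A_0\le2(\mathsf a*\mu)(v_0)$ on the support of $\varphi$.

For $y\ge0$, the $n$-th Fourier coefficient of $e^{-y\cos2\pi nx_1}$ has modulus at least $y/2$. So (9.1) gives $\|G(\tau)\|_X\gtrsim\epsilon M$ whenever $1\le\tau(\mathsf a*\mu)(v_0)\le2$. Since $e^{-i\lambda v_1}\mu\rightharpoonup0$, weak lower semicontinuity yields
$$\liminf_{\lambda\to\infty}\ \sup_{t\le\epsilon}\|f^\lambda(t)\|_X\gtrsim\epsilon M.$$
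As $M$ is arbitrary, Theorem 1.2 follows. ∎

## Appendix. Estimates on the Dirichlet forms

We prove Lemma 2.1. Put $\Psi=\langle v\rangle^{\gamma/2}\Phi$. The Fourier identity of [ADVW], with $\xi^\pm=(\xi\pm|\xi|\sigma)/2$, states that
$$\mathcal E_z^0(\Psi)=(2\pi)^{-3}\iint b\Big(\frac\xi{|\xi|}\cdot\sigma\Big)\big|e^{iz\cdot\xi^-}\hat\Psi(\xi)-\hat\Psi(\xi^+)\big|^2d\sigma d\xi.$$
The triangle inequality and (2.1) give
$$\mathcal E_z^0(\Psi)\lesssim\mathcal E^0_{z'}(\Psi)+|z-z'|^{2s}\|\Psi\|_{H^s}^2.\tag{A.1}$$
If $E$ fills at least half of a unit ball, then $\iint_{E\times E}|e^{iz\cdot\xi^-}-e^{iz'\cdot\xi^-}|^2dzdz'\gtrsim\min\{1,|\xi^-|^2\}$. Hence also
$$\|\Psi\|^2_{H^s}\lesssim\int_E\mathcal E_z^0(\Psi)dz+\|\Psi\|_2^2.\tag{A.2}$$

Next, with $[\cdot]_{H^s}$ the Gagliardo seminorm,
$$\iint_{|v-z|\le2\rho}b|\Phi'-\Phi|^2d\sigma dv\lesssim\rho^{2s}[\Phi]^2_{H^s(B(z,3\rho))}.\tag{A.3}$$
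To see this, scale to $\rho=1$, so that $|v'-v|\le\theta$. Compare $\Phi(v)$ and $\Phi(v')$ with $\Phi(y)$, and average over $y\in B(v,\theta/2)$. Then use the regular change of variables and $\int_r^\infty\theta^{-4-2s}d\theta\approx r^{-3-2s}$.

*Proof of (a).* Where $|v-z|\ge8\langle z\rangle$, we have
$$|v-z|^\gamma|\Phi'-\Phi|^2\lesssim|\Psi'-\Psi|^2+\theta^2|\Psi|^2.$$
By (A.1), this region contributes $O(\langle z\rangle^{2s}\mathcal D(\Phi))$.

For $z\in S_V$, split the rest into the annuli $\rho<|v-z|\le2\rho$, with $\rho\in2^{\mathbb Z}$ and $\rho\lesssim V$. Apply (A.3) and integrate against $|g(z)|$. A given pair of points lies in $B(z,3\rho)$ only for $z$ in a ball of radius $3\rho$. Hölder's inequality bounds the contribution by
$$C\sum_{\rho\lesssim V}\rho^{\gamma+2s+3/p'}\|g\|_{L^p(S_V)}[\Phi]^2_{H^s(B_{CV})}.$$
The sum converges by (1.5), and $[\Phi]^2_{H^s(B_{CV})}\lesssim V^{\gamma^+-\gamma}\|\Psi\|^2_{H^s}$. This gives $V^{k_c}\|g\|_{L^p(S_V)}\mathcal D(\Phi)$, as required.

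For the term with $\nu$, use (2.4) and $\nu\lesssim|v-v_*|^\gamma+\langle v\rangle^\gamma\langle v_*\rangle^{2s+\gamma^+}$.

*Proof of (b).* Take $\chi_2\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and put $\chi_1=1-\chi_2$. There are sets $E_1\subset B(0,1)$ and $E_2\subset B((5,0,0),1)$, each filling half of its ball, on which $G\ge c$. For $z\in E_i$ and $v\in\operatorname{supp}\chi_i$, we have $|v-z|\approx\langle v\rangle$. Therefore
$$\mathcal E_z^0(\chi_i\Psi)\lesssim\mathcal E^\gamma_z(\Phi)+\|\Psi\|_2^2.$$
Apply (A.2) and then (A.1) to each $\chi_i\Psi$.

*Proof of (d).* For $v_*=0$ we have $|\chi'-\chi|\lesssim\theta$, which gives the first claim. The second follows from (A.3).

*Proof of (c).* It suffices to treat scalar functions. The Mellin transform and spherical harmonics diagonalize $\mathcal E_0^0$. On $|v|^{-3/2+i\tau}Y_j(v/|v|)$, with $Y_j$ of degree $j$, its symbol is
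$$\int b\,\big[1+c^{-3}-2c^{-3/2}\cos(\tau\log c)P_j(c)\big]d\sigma,\qquad c=\cos\tfrac\theta2,$$
where $P_j$ is the Legendre polynomial. The integrand is nonnegative. On $\theta>\theta_0$, the integral of the oscillating term tends to zero as $j+|\tau|\to\infty$, by the decay of $P_j$ and the Riemann–Lebesgue lemma. Since $\int b\,d\sigma=\infty$, the symbol tends to infinity.

So the set $\{\mathcal E_0^0(\Psi)+\|\Psi\|_2^2\le1\}$ is precompact in $L^2_{loc}(\mathbb R^3\setminus\{0\})$. Translations are therefore uniformly continuous on it in $L^2(\{\frac12\le|v|\le2\})$.

For $V\ge2$, rescale this estimate and apply it to $\chi_V\Psi$, where the $\chi_V$ are dyadic cutoffs equal to $1$ near $S_V$. Bounded overlap gives $\sum_V\mathcal E_0^0(\chi_V\Psi)\lesssim\mathcal D(\Phi)$. For $V=1$ use the $H^s$ norm. Finally, on $S_V$,
$$V^{\gamma/2}|\Phi(v+Vy)-\Phi(v)|\lesssim|\Psi(v+Vy)-\Psi(v)|+|y||\Psi(v)|.\qquad∎$$
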